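\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\bn}{\{\pm1\}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\NInf}{\mathrm{NInf}}
\newcommand{\profit}{\mathrm{profit}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\begin{document}

\title{A short proof that decision trees are properly learnable\\ in almost polynomial time}
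\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Blanc, Lange, Qiao, and Tan that polynomial-size decision trees can be learned properly and agnostically, with membership queries and under the uniform distribution, in time $n^{O(\log\log n)}$.

The original proof analyzes a recursive pruning procedure and applies it to a smoothed copy of the target. Ours has neither step. We charge a tree a small fee for each query it makes and consider the tree that is best after fees. One exchange argument and Cauchy--Schwarz show that all of its queries are to variables of large noisy influence on the corresponding subfunction of the target. The dependence of the running time on $n$ also improves from $\tilde O(n^2)$ to $\tilde O(n)$.
\end{abstract}

\section{Introduction}

A decision tree explains each of its predictions by a short list of input bits, which is a good reason to want a learning algorithm's hypothesis to be a small tree. Suppose that we can evaluate an arbitrary function $f:\bn\to\bits$ at points of our choice. Let $\opt_s$ be the least fraction of inputs on which a tree with at most $s$ leaves disagrees with $f$. The problem of \emph{proper agnostic learning} is to find a tree, again with at most $s$ leaves, whose error is nearly $\opt_s$.

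Blanc, Lange, Qiao, and Tan~\cite{BLQT22a} solved this problem in almost polynomial time. Our contribution is a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $\eps,\delta\in(0,\frac12]$. Given these parameters and query access to any $f:\bn\to\bits$, a randomized algorithm running in time
\[
 n\log(n/\delta)\cdot (s/\eps)^{O(\log((\log s)/\eps))}
\]
finds a decision tree $T$ with at most $s$ leaves such that, with probability at least $1-\delta$,
\[
 \Pr_{\bx\sim\bn}[T(\bx)\ne f(\bx)]\le\opt_s+\eps .
\]
\end{theorem}

The bound in~\cite{BLQT22a} is the same with $\tilde O(n^2)$ as its first factor. The restrictions on the parameters only exclude degenerate cases: for $s=1$ the task is to estimate the mean of $f$, and a larger $\eps$ can be replaced by $\frac12$.

Changing only the way that the algorithm samples gives two refinements. The second is also due to~\cite{BLQT22a}.

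\begin{theorem}\label{thm:access}
The guarantees of Theorem~\ref{thm:main} can be achieved
\begin{enumerate}
\item with $\poly(s/\eps)\cdot\log(n/\delta)$ nonadaptive queries;
\item for monotone $f$, with $\poly(s/\eps)\cdot\log(n/\delta)$ uniform random labeled examples and no queries.
\end{enumerate}
\end{theorem}

\subsection{Background and context}

Ehrenfeucht and Haussler~\cite{EH89} learned size-$s$ trees by larger trees in time $n^{O(\log s)}$, under any distribution but without noise. For the uniform distribution, Mehta and Raghavan~\cite{MR02} found a near-optimal size-$s$ tree in comparable time, by dynamic programming over all short restrictions. Blanc, Lange, and Tan~\cite{BLT20} used queries and the OSSS inequality~\cite{OSSS05} to obtain time $\poly(n)\cdot s^{O(\log s)}$, without noise and with a larger hypothesis.

The algorithm of~\cite{BLQT22a} speeds up the Mehta--Raghavan program by trying only a few influential variables at each node. Its authors have posed polynomial time as an open problem~\cite{BLQT22b}, and their theorem continues to be used as a black box, for instance in~\cite{BDF26}. We know of no proof of it other than theirs. Table~\ref{table} compares that proof with ours.

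\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|>{\raggedright\arraybackslash}p{3.5cm}|>{\raggedright\arraybackslash}p{6.3cm}|>{\raggedright\arraybackslash}p{4.9cm}|}
\hline
Step & \cite{BLQT22a} & \textbf{This work}\\ \hline\hline
Finding structure & Pruning procedure for metric-valued functions, analyzed by three inductions & One exchange in an extremal tree\\ \hline
Tolerating noise & Learn a smoothing of $f$; transfer error bounds to it and back & No separate step\\ \hline
Counting candidates & Approximately commute smoothing with restriction; pass from $L_1$ to $L_2$ influence; Parseval & Parseval\\ \hline
Estimating influence & Nested sampling, for each variable & One average, shared queries\\ \hline
Searching & Dynamic programming & Dynamic programming\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of the agnostic theorem.}
\label{table}
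\end{table}

\paragraph{Improper algorithms.} If the hypothesis need not be a tree, polynomial time is achievable. This was shown by Kushilevitz and Mansour~\cite{KM93} without noise and by Gopalan, Kalai, and Klivans~\cite{GKK08} in the agnostic setting. We use neither algorithm.

\section{Overview of our approach}

We keep the outer plan of~\cite{BLQT22a}. Depth $d\approx\log(s/\eps)$ is enough for a near-optimal tree. So if we can shortlist $k=\poly(d/\eps)$ variables at every node, in such a way that some near-optimal tree queries only shortlisted variables, then we can finish by searching through $O((2k)^d)$ paths. The work is in justifying the shortlists.

\paragraph{The proof in \cite{BLQT22a}.} There, an optimal tree is pruned recursively until it queries only influential variables, and an induction tracks the error that this adds. An arbitrary $f$ may have $n$ influential variables, so the argument is applied to a smoothing of $f$. The smoothing is real-valued, cannot be queried exactly, and does not commute with restrictions. Each of these features needs its own treatment.

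\subsection{Our key tool: a fee for each query}

Reward a tree for its correlation with $f$, charge it $\tau=\eps/d$ per query, and let $T^\star$ be the tree of maximum profit. Fees total at most $\eps$, so $T^\star$ is nearly optimal. Now replace any one query of $T^\star$, say to $x_i$, by a coin flip. This saves $\tau$ on the inputs that reach the query, so it must lose at least $\tau$ in correlation on them.

The loss is the inner product of a subfunction of $f$ with a bounded function $h$, and every monomial of $h$ contains $x_i$ and has degree at most $d$. Thus the exchange detects the \emph{low-degree} Fourier weight on $x_i$. Few variables can carry much low-degree weight, whatever $f$ is. This is why we never need to smooth the target.

\paragraph{Sources of the ideas.} Penalizing a tree's complexity goes back to CART~\cite{BFOS84}, and Hu, Rudin, and Seltzer~\cite{HRS19} narrow their search using properties of optimal penalized trees. These works charge for leaves, whereas we charge for expected queries. Replacing a node by a random child is the averaging step in the pruning lemma of~\cite{BLQT22a}; see also the query elimination argument of Jain and Zhang~\cite{JZ11}. Screening variables by low-degree weight appears in the proper junta learner of~\cite{GKK08}. Noisy influence is a standard notion~\cite{OD14} and was used to choose splits in~\cite{BGLT20,BLT22}. Our two-query estimator is, up to normalization, that of Blanc, Lange, and Tan~\cite{BLT22}, and it accounts for the saved factor of $n$. What we add is Lemma~\ref{lem:exchange}, which connects these ingredients directly.

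\section{Preliminaries}

Random variables are in boldface, $\bx$ is uniform on $\bn$, and $\log$ is base $2$. We abbreviate $\E[g(\bx)h(\bx)]$ to $\E[gh]$. For $\bits$-valued functions, $\dist(g,h):=\Pr[g(\bx)\ne h(\bx)]$, so that $\E[gh]=1-2\,\dist(g,h)$. Arithmetic operations have unit cost, and a query to $f$ costs $O(n)$. Throughout,
\[
 d:=\lceil\log(s/\eps)\rceil\ge2,\qquad \tau:=\eps/d,\qquad \rho:=1-1/d .
\]

A restriction $\pi$ assigns values to $|\pi|$ of the variables, and the others are \emph{free}. The function $f_\pi:\bn\to\bits$ overwrites its input according to $\pi$ and then applies $f$. We identify a node $v$ of a tree with the restriction given by the path to $v$.

Trees have leaves labeled $\pm1$ and, without loss of generality, never query a variable twice on a path. The \emph{size} of $T$ is its number of leaves, and $\Delta(T)$ is the expected number of queries it makes on $\bx$. If a tree $U$ has root $x_i$ and subtrees $U_{-1}$ and $U_1$, then
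\begin{equation}\label{eq:root}
 U=\frac{U_1+U_{-1}}2+x_i\cdot\frac{U_1-U_{-1}}2
 \qquad\text{and}\qquad
 \Delta(U)=1+\frac{\Delta(U_1)+\Delta(U_{-1})}2 .
\end{equation}
In particular, a tree of depth $r$ is a polynomial of degree at most $r$ in the variables it queries.

\paragraph{Fourier analysis.} We write $g(x)=\sum_{S\subseteq[n]}\hat g(S)\,x^S$, where $x^S:=\prod_{i\in S}x_i$. The monomials $x^S$ are orthonormal, so $\E[gh]=\sum_S\hat g(S)\hat h(S)$.

\begin{definition}[Noisy influence]
For $g:\bn\to\bits$ and $i\in[n]$, let
\[
 \NInf_i(g):=\sum_{S\ni i}\rho^{|S|-1}\,\hat g(S)^2 .
\]
\end{definition}

Let $\bz\in\bn$ be independent of $\bx$ and have independent coordinates of mean $\rho$. We write $\bx\bz$ for the coordinatewise product.

\begin{fact}[Noisy influences have a small sum and are easy to sample]\label{fact:ninf}
For every $g:\bn\to\bits$,
\[
 \textnormal{(a)}\quad\sum_{i=1}^n\NInf_i(g)\le d,
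 \qquad\qquad
 \textnormal{(b)}\quad\NInf_i(g)=\E\Big[g(\bx)\,g(\bx\bz)\cdot\frac{\bz_i-\rho}{1-\rho^2}\Big].
\]
\end{fact}

\begin{proof}
The sum in (a) equals $\sum_S|S|\rho^{|S|-1}\hat g(S)^2$. We have $t\rho^{t-1}\le1+\rho+\dots+\rho^{t-1}\le d$ for all $t\ge 1$, and $\sum_S\hat g(S)^2=1$.

For (b), orthonormality gives $\E_{\bx}[g(\bx)g(\bx z)]=\sum_S\hat g(S)^2z^S$ for each fixed $z$. By independence, $\E[\bz^S(\bz_i-\rho)]$ is $\rho^{|S|-1}(1-\rho^2)$ if $i\in S$ and is $0$ otherwise.
\end{proof}

\section{Our exchange lemma}

Let $\calT$ be the finite set of trees of size at most $s$ and depth at most $d$. Define
\[
 \profit(T):=\E[fT]-\tau\,\Delta(T),
\]
and fix a tree $T^\star\in\calT$ of maximum profit. This tree is used only in the analysis.

\begin{lemma}[The most profitable tree is accurate and makes only influential queries]\label{lem:exchange}
\leavevmode
\begin{enumerate}
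\item $\E[fT^\star]\ge1-2\,\opt_s-3\eps$.
\item If a node $v$ of $T^\star$ queries $x_i$, then $\NInf_i(f_v)\ge\tau^2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree of size at most $s$ and error $\opt_s$, and turn its internal nodes at depth $d$ into leaves. This affects at most an $s2^{-d}\le\eps$ fraction of inputs and yields a tree $T\in\calT$. Hence
\[
 \E[fT^\star]\ge\profit(T^\star)\ge\profit(T)\ge1-2(\opt_s+\eps)-\tau d=1-2\,\opt_s-3\eps .
\]

For the second part, let $g:=f_v$ and let $U$ be the subtree rooted at $v$. Replace $U$ by its subtree $U_{\bb}$, for a uniform random $\bb\in\bits$. The new tree lies in $\calT$, and only inputs that reach $v$ are affected. By~\eqref{eq:root}, on average over these inputs and over $\bb$, the number of queries drops by $1$ and the correlation with $f$ drops by $\E[gh]$, where
\[
 h:=x_i\cdot\frac{U_1-U_{-1}}2 .
\]
So the expected change in profit is $2^{-|v|}(\tau-\E[gh])$. Since $T^\star$ is a maximizer,
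\begin{equation}\label{eq:earns}
 \E[gh]\ge\tau .
\end{equation}
The trees $U_{\pm1}$ have depth at most $d-1$ and do not query $x_i$. Therefore $\hat h(S)=0$ unless $i\in S$ and $|S|\le d$. Also $\sum_S\hat h(S)^2=\E[h^2]\le1$. By Cauchy--Schwarz,
\[
 \tau^2\le\Big(\sum_{S\ni i,\ |S|\le d}\hat g(S)\hat h(S)\Big)^2
 \le\sum_{S\ni i,\ |S|\le d}\hat g(S)^2
 \le\rho^{-(d-1)}\,\NInf_i(g).
\]
Finally, $\rho^{-(d-1)}=(1+\frac1{d-1})^{d-1}\le e<3$.
\end{proof}

\section{Learning general target functions in the agnostic setting}\label{sec:learn}

Set $\theta:=\tau^2/9$ and $k:=\lceil d/\theta\rceil$. The algorithm first draws $m$ independent copies of the pair $(\bx,\bz)$, and it uses no randomness after that. For each restriction $\pi$ with $|\pi|\le d$ and each free variable $i$, let $\tilde\mu(\pi)$ and $\tilde I_i(\pi)$ be the respective averages, over these $m$ pairs, of
\begin{equation}\label{eq:estimators}
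 f_\pi(\bx)
 \qquad\text{and}\qquad
 f_\pi(\bx)\,f_\pi(\bx\bz)\cdot\frac{\bz_i-\rho}{1-\rho^2}.
\end{equation}
The algorithm will compute these averages only for the restrictions that it visits.

\begin{claim}[Estimation]\label{claim:estimation}
For a suitable $m=\poly(d/\eps)\cdot\log(n/\delta)$, with probability at least $1-\delta$, all of these estimates satisfy $|\tilde\mu(\pi)-\E[f_\pi]|\le\theta$ and $|\tilde I_i(\pi)-\NInf_i(f_\pi)|\le\theta$.
\end{claim}

\begin{proof}
The variables in~\eqref{eq:estimators} have the right means, by Fact~\ref{fact:ninf}(b), and have magnitude at most $\frac{1+\rho}{1-\rho^2}=d$. There are at most $(2n+1)^{d+1}$ estimates. By Hoeffding's inequality and a union bound, the failure probability is at most $(2n+1)^{d+1}\cdot2e^{-m\theta^2/(2d^2)}$.
\end{proof}

The \emph{shortlist} $C(\pi)$ consists of the $k$ free variables with the largest $\tilde I_i(\pi)$, with ties broken by index, or of all free variables if there are fewer than $k$. We define the trees that are \emph{admissible at $\pi$}, and their \emph{values}, recursively.
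\begin{itemize}
\item[$\circ$] A leaf labeled $b$ is admissible at $\pi$, and its value is $b\cdot\tilde\mu(\pi)$.
\item[$\circ$] A tree $U$ with root $x_i$ is admissible at $\pi$ if $|\pi|<d$, $i\in C(\pi)$, and each subtree $U_b$ is admissible at $\pi\cup\{x_i=b\}$. Its value is the average of the values of the two subtrees at these restrictions.
\end{itemize}
The algorithm runs $\Search(\varnothing)$, shown in Figure~\ref{fig:search}, and outputs $T_s$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\linewidth}
\smallskip
$\Search(\pi)$:

\smallskip
\textbf{Output:} Trees $T_1,\dots,T_s$, together with their values at $\pi$.
\begin{enumerate}
\item Compute $\tilde\mu(\pi)$ and $C(\pi)$. Start a list with the two one-leaf trees.
\item If $|\pi|<d$, then for each $i\in C(\pi)$:
 \begin{enumerate}
 \item Let $(L_1,\dots,L_s):=\Search(\pi\cup\{x_i=-1\})$.
 \item Let $(R_1,\dots,R_s):=\Search(\pi\cup\{x_i=1\})$.
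 \item For all $a,b\ge1$ with $a+b\le s$, list the tree with root $x_i$ and subtrees $L_a$, $R_b$.
 \end{enumerate}
\item For each $j\in[s]$, let $T_j$ have the largest value among listed trees of size at most $j$.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{The dynamic program of~\cite{MR02,BLQT22a}, run on the shortlists $C(\pi)$.}
\label{fig:search}
\end{figure}

\begin{claim}[Correctness]\label{claim:search}
The tree $T_j$ returned by $\Search(\pi)$ has the largest value among all trees of size at most $j$ that are admissible at $\pi$.
\end{claim}

\begin{proof}
We induct on $d-|\pi|$. Every listed tree is admissible, and both leaves are listed. Consider any other admissible tree, with root $x_i$ and subtrees of sizes $a$ and $b$, where $a+b\le j$. The listed tree with root $x_i$ and subtrees $L_a,R_b$ has size at most $j$, and by induction its value is at least as large.
\end{proof}

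\begin{claim}[Runtime]\label{claim:time}
The algorithm takes time $n\log(n/\delta)\cdot(s/\eps)^{O(\log((\log s)/\eps))}$.
\end{claim}

\begin{proof}
The recursion has depth at most $d$ and branching at most $2k$, so there are $O((2k)^d)$ calls. Each call spends $O(mn)$ time on its estimates, $O(kn)$ on its shortlist, and $k\cdot\poly(s)$ on its list. As $k=O(d^3/\eps^2)$ and $s\le2^d$, the total is $n\log(n/\delta)\cdot(d/\eps)^{O(d)}$. Now use $d=O(\log(s/\eps))$ and $d/\eps\le((\log s)/\eps)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the event of Claim~\ref{claim:estimation} holds. We first show that $T^\star$ is admissible at $\varnothing$. Suppose that its node $v$ queries $x_i$. Lemma~\ref{lem:exchange} gives $\NInf_i(f_v)\ge3\theta$, so $\tilde I_i(v)\ge2\theta$. Every free variable $j$ with $\tilde I_j(v)\ge\tilde I_i(v)$ therefore has $\NInf_j(f_v)\ge\theta$. By Fact~\ref{fact:ninf}(a) there are at most $d/\theta\le k$ such variables, counting $i$ itself. Hence $i\in C(v)$.

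Next, let $U$ be any tree admissible at $\varnothing$, and write $U(\ell)$ for the label of its leaf $\ell$. Its value and its correlation with $f$ are
\[
 \val(U)=\sum_\ell2^{-|\ell|}\,U(\ell)\,\tilde\mu(\ell)
 \qquad\text{and}\qquad
 \E[fU]=\sum_\ell2^{-|\ell|}\,U(\ell)\,\E[f_\ell].
\]
These differ by at most $\theta$, because the weights $2^{-|\ell|}$ sum to $1$. By Claim~\ref{claim:search} and Lemma~\ref{lem:exchange}, the output $T$ has size at most $s$ and satisfies
\[
 \E[fT]\ge\val(T)-\theta\ge\val(T^\star)-\theta\ge\E[fT^\star]-2\theta\ge1-2\,\opt_s-4\eps .
\]
That is, $\dist(f,T)\le\opt_s+2\eps$. Running the algorithm with $\eps/2$ in place of $\eps$ gives the stated error, and Claim~\ref{claim:time} gives the running time.
\end{proof}

\section{Nonadaptive queries and monotone target functions}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
\emph{Nonadaptive queries.} Let $A_\pi$ be the event that both $\bx$ and $\bx\bz$ agree with $\pi$. Its probability is $p_\pi=(\frac{1+\rho}4)^{|\pi|}\ge4^{-d}$. This event depends only on the coordinates fixed by $\pi$, whereas the variables in~\eqref{eq:estimators} depend only on the free coordinates. Multiplying them by $\mathbf 1[A_\pi]/p_\pi$ therefore preserves their means. On $A_\pi$ we have $f_\pi(\bx)=f(\bx)$ and $f_\pi(\bx\bz)=f(\bx\bz)$, so the $2m$ queries $f(\bx),f(\bx\bz)$ now serve every restriction. Magnitudes grow by a factor of at most $4^d$, so Claim~\ref{claim:estimation} holds once $m$ is multiplied by $16^d=\poly(s/\eps)$.

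\medskip\noindent
\emph{Monotone targets.} We rank variables by $\hat g(\{i\})^2$ instead of $\NInf_i(g)$. Section~\ref{sec:learn} used only three properties of this nonnegative score, and we check each.

First, the scores sum to at most $1\le d$. Second, the queries of $T^\star$ have score at least $\tau^2/3$. Indeed, in the proof of Lemma~\ref{lem:exchange} the function $g=f_v$ is monotone, so $D_ig:=\frac12(g_{x_i=1}-g_{x_i=-1})$ is nonnegative. Averaging over $x_i$ in~\eqref{eq:earns} gives
\[
 \tau\le\E[gh]=\E\Big[D_ig\cdot\frac{U_1-U_{-1}}2\Big]\le\E[D_ig]=\hat g(\{i\}).
\]
Third, means and scores can be estimated. For free $i$, the numbers $\E[f_\pi]$ and $\widehat{f_\pi}(\{i\})$ are the means of $2^{|\pi|}\,\mathbf 1[\bx\text{ agrees with }\pi]\,f(\bx)$ and of the same variable times $\bx_i$. Both variables have magnitude at most $2^d$. As in Claim~\ref{claim:estimation}, $\poly(s/\eps)\cdot\log(n/\delta)$ random examples estimate all of these means to within $\theta/3$, and hence their squares to within $\theta$.

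In both parts the running time grows by a factor of $\poly(s/\eps)$, which the stated bound absorbs.
\end{proof}

\section{Conclusion}

The theorem of~\cite{BLQT22a} follows from a local property of one extremal tree: each of its queries earns its fee. Our proof does not improve the exponent $\log((\log s)/\eps)$, which comes from trying $\poly(d/\eps)$ variables at each of $d$ levels. We have used the optimality of $T^\star$ only against the deletion of a single node. It is natural to ask whether exchanges involving several nodes constrain $T^\star$ enough to give the polynomial-time algorithm sought in~\cite{BLQT22b}.

\begin{thebibliography}{BLQT22b}

\bibitem[BDF26]{BDF26}
Mark Bun, Rathin Desai, and Renato Ferreira Pinto Jr.
Testing distributions against bounded distinguishers.
arXiv:2607.15645, 2026.

\bibitem[BFOS84]{BFOS84}
Leo Breiman, Jerome Friedman, Richard Olshen, and Charles Stone.
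\emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem[BGLT20]{BGLT20}
Guy Blanc, Neha Gupta, Jane Lange, and Li-Yang Tan.
Universal guarantees for decision tree induction via a higher-order splitting criterion.
In \emph{NeurIPS}, 2020.

\bibitem[BLQT22a]{BLQT22a}
Guy Blanc, Jane Lange, Mingda Qiao, and Li-Yang Tan.
Properly learning decision trees in almost polynomial time.
\emph{Journal of the ACM}, 2022. Preliminary version in FOCS 2021; arXiv:2109.00637.

\bibitem[BLQT22b]{BLQT22b}
Guy Blanc, Jane Lange, Mingda Qiao, and Li-Yang Tan.
Open problem: Properly learning decision trees in polynomial time?
In \emph{COLT}, pages 5619--5623, 2022.

\bibitem[BLT20]{BLT20}
Guy Blanc, Jane Lange, and Li-Yang Tan.
Top-down induction of decision trees: rigorous guarantees and inherent limitations.
In \emph{ITCS}, 2020.

\bibitem[BLT22]{BLT22}
Guy Blanc, Jane Lange, and Li-Yang Tan.
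Reconstructing decision trees.
In \emph{ICALP}, 2022. arXiv:2012.08735.

\bibitem[EH89]{EH89}
Andrzej Ehrenfeucht and David Haussler.
Learning decision trees from random examples.
\emph{Information and Computation}, 82(3):231--246, 1989.

\bibitem[GKK08]{GKK08}
Parikshit Gopalan, Adam Kalai, and Adam Klivans.
Agnostically learning decision trees.
In \emph{STOC}, pages 527--536, 2008.

\bibitem[HRS19]{HRS19}
Xiyang Hu, Cynthia Rudin, and Margo Seltzer.
Optimal sparse decision trees.
In \emph{NeurIPS}, 2019. arXiv:1904.12847.

\bibitem[JZ11]{JZ11}
Rahul Jain and Shengyu Zhang.
The influence lower bound via query elimination.
\emph{Theory of Computing}, 7(1):147--153, 2011.

\bibitem[KM93]{KM93}
Eyal Kushilevitz and Yishay Mansour.
Learning decision trees using the Fourier spectrum.
\emph{SIAM Journal on Computing}, 22(6):1331--1348, 1993.

\bibitem[MR02]{MR02}
Dinesh Mehta and Vijay Raghavan.
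Decision tree approximations of boolean functions.
\emph{Theoretical Computer Science}, 270(1--2):609--623, 2002.

\bibitem[O'D14]{OD14}
Ryan O'Donnell.
\emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[OSSS05]{OSSS05}
Ryan O'Donnell, Michael Saks, Oded Schramm, and Rocco Servedio.
Every decision tree has an influential variable.
In \emph{FOCS}, pages 31--39, 2005.

\end{thebibliography}

\end{document}
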